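\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bdy}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Finding essential surfaces of given genus in $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaco, Rubinstein and Sedgwick showed how to decide whether a $3$--manifold bounded by tori contains an essential planar surface. We remove the restrictions on both the boundary and the genus. Given any compact orientable $3$--manifold and any $g\ge0$, it can be decided whether the manifold contains a connected, orientable, essential surface of genus $g$ with nonempty boundary. No bound on the number of boundary curves is assumed. One may also prescribe which boundary components the surface meets, how often, and in which curves. This settles the two problems with boundary conditions that those authors left open. The main step is to construct, for a given triangulation, finitely many connected normal surfaces of genus $g$ such that every connected normal surface of genus $g$ has one of them as a summand with the same carrier. The proof uses splittings of branched surfaces and limits of systems of interval isometries.
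\end{abstract}

\maketitle

\section{Introduction}

Ever since Haken's algorithm for finding an essential disk \cite{Haken}, searches among normal surfaces have been guided by the Euler characteristic, which is additive under geometric sum. Genus is not additive. Moreover, when the number of boundary curves is left free, fixing the genus does not bound the Euler characteristic. Thus even the search for a planar surface is delicate.

Our $3$--manifolds are compact, orientable, and given by triangulations. A \emph{link-manifold} is one whose boundary is a nonempty union of tori. By an \emph{essential surface} in $M$ we mean a connected, orientable, properly embedded surface with nonempty boundary that either is a disk whose boundary is essential in $\bdy M$, or is not a disk and is incompressible and $\bdy$--incompressible.

The main theorem of Jaco, Rubinstein and Sedgwick \cite{JRS} is an algorithm that decides whether a link-manifold contains an essential planar surface. They also consider four versions of the problem in which the boundary of the surface is constrained. They solve the two in which the surface meets a chosen component $B$ of $\bdy M$ in a single curve. The other two are left open when $\bdy M$ is disconnected:

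\smallskip
\noindent\textbf{Condition $B$.} Decide whether some essential planar surface meets $B$.

\noindent\textbf{Condition $B_\gamma$.} Decide whether some essential planar surface meets $B$ in a given slope $\gamma$.
\smallskip

We treat all manifolds, all genera, and a wider class of constraints. A \emph{boundary condition} on $M$ consists of
\begin{itemize}
\item a possibly empty system $\Gamma$ of disjoint essential simple closed curves in $\bdy M$;
\item for each component $B$ of $\bdy M$, a finite or cofinite set $n_B$ of nonnegative integers;
\item a choice of some components of $\bdy M$, which are called \emph{strict}.
\end{itemize}
A surface $F$ \emph{satisfies} the condition if $\Gamma\subset\bdy F$ after an isotopy, the number of curves of $\bdy F$ on each $B$ lies in $n_B$, and every curve of $\bdy F$ on a strict component is isotopic to a curve of $\Gamma$. The condition may be vacuous. Our main result is proved in Section~\ref{s:essential}.

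\begin{thm*}
There is an algorithm that, given a compact orientable $3$--manifold $M$, an integer $g\ge0$ and a boundary condition, either constructs an essential surface of genus $g$ in $M$ satisfying the condition, or reports that none exists.
\end{thm*}

\begin{cor*}
Conditions $B$ and $B_\gamma$ are decidable for all link-manifolds, and so are their analogues in every genus.
\end{cor*}

The algorithm of \cite{JRS}, like the earlier work \cite{JS} on manifolds bounded by one torus, rests on an average length estimate, which produces a short boundary curve. Matou\v sek, Sedgwick, Tancer and Wagner \cite{MSTW} adapted that estimate to boundaries of higher genus, in order to find a short meridian for a manifold that embeds in $S^3$. Much is known when the Euler characteristic is bounded. The essential surfaces in a simple manifold can then be listed \cite[Theorem 6.12]{Lack}, and they are counted in \cite{DGR,LT}. The connected surfaces in a cone of normal surfaces are much less understood; see \cite{DGR,Lee}. To our knowledge, the theorem above is new already for planar surfaces with no boundary condition, once $\bdy M$ has a component of genus two or more.

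The obstacle noted in \cite{JRS} is that a planar surface meeting $B$ can be the sum of a surface of higher genus and many planar surfaces that miss $B$. To find it one has to know which of infinitely many sums are connected. We address this in Section~\ref{s:connected}, in a result that makes no reference to incompressibility.

\begin{thm*}
Given a triangulated compact orientable $3$--manifold and $g\ge0$, one can construct a finite set of connected orientable normal surfaces of genus $g$ with the following property. Every connected orientable normal surface $F$ of genus $g$ is a sum $F'+F''$, where $F'$ belongs to the set and uses the same normal disk types as $F$, and $F''$ may be empty.
\end{thm*}

Such a finite set exists by Dickson's lemma; the difficulty is to know when it has been found. In Section~\ref{s:rules} we give rules that exclude surfaces from the set, because they have the wrong topology or can be shortened. In Section~\ref{s:connected} we study limits of large surfaces, and show that finitely many instances of the rules exclude all but finitely many surfaces.

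This plan is modeled on the approach of Dahmani and Guirardel \cite{DG} to Makanin's algorithm for equations in free groups. We also use two ideas from the theory of systems of isometries: Imanishi's theorem, as presented in \cite{GLP}, and Gaboriau's construction of independent generators \cite{Gab}. We prove the forms of these that we need. The description of a normal surface by pairings of intervals, and the merging of periods, are familiar from \cite{AHT}. What has to be added is a way of shortening that preserves connectedness and genus, although the number of boundary curves is neither bounded nor additive.

\section{Background material}\label{s:background}

\subsection{Normal surfaces and basic algorithms}
We use the following standard algorithms; see \cite{JT} and \cite[Section 4.1]{Mat}. One can cut a $3$--manifold along spheres into pieces that become irreducible when capped with balls. In an irreducible manifold one can decide whether a given subsurface of the boundary is compressible, and whether a given boundary curve bounds a disk, and one can construct the disks. In an irreducible, $\bdy$--irreducible manifold one can decide whether a given surface is essential.

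\begin{thm}[{\cite[Theorem 6.5]{JT}, \cite[Section 7]{MSTW}}]\label{summand}
Let $M$ be irreducible and $\bdy$--irreducible, with triangulation $\T$. Every essential surface in $M$ is isotopic to a normal surface $F$ such that
\begin{enumerate}
\item[(a)] if $F=F'+F''$ is a sum of normal surfaces, then $F'$ is incompressible and $\bdy$--incompressible;
\item[(b)] $\bdy F$ meets $\T^{(1)}$ as few times as possible in its isotopy class.
\end{enumerate}
\end{thm}

Jaco and Tollefson, following \cite{JO}, prove (a) for surfaces of least weight. The version in which the boundary is minimized first is in \cite{MSTW}. We use (b) only to bound the length of the curves of $\bdy F$ that are parallel to $\Gamma$. If $\Gamma$ lies on tori, one can dispense with (b) by using a triangulation with one vertex on each torus, since a slope then has a unique normal representative \cite{JS}.

\subsection{Branched surfaces}
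A branched surface $\B$ is compact, has generic branch locus, and may have a train track $\bdy\B$ as boundary \cite{FO}. It comes with a fibered neighborhood $N(\B)$, which we require to be orientable. No other ambient manifold is needed. The part of $N(\B)$ over $\bdy\B$ is written $N(\bdy\B)$. The \emph{sectors} are the surfaces obtained by cutting $\B$ along its branch locus. The normal surfaces of a triangulation are the surfaces carried by finitely many constructible branched surfaces, and addition of weights corresponds to geometric sum \cite{FO}.

Triangulate $\B$ so that $\bdy\B$ and the branch locus are subcomplexes. A \emph{weight} $x$ assigns a real number $x_\tau\ge0$ to each triangle $\tau$, so that the sums on the two sides of each interior edge agree. A weight is constant on each sector. Put $\abs x=\sum x_\tau$, and let $W(\B)$ be the set of integer weights. Each $x\in W(\B)$ determines a surface $F(x)\subset N(\B)$ transverse to the fibers. It has $x_\tau$ triangles over $\tau$, which we call \emph{sheets}. The valences of its vertices are bounded in terms of $\B$, and its Euler characteristic $\chi(x)$ is a rational linear function of $x$. A connected $F(x)$ is orientable if and only if $F(2x)$ is disconnected.

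A set $H$ of sheets is \emph{connected} if it spans a connected subgraph of the dual graph. Its \emph{frontier edges} are those between a sheet in $H$ and a sheet outside $H$. Gluing the sheets of $H$ along their common edges gives a surface $S(H)$. After shrinking it slightly away from the frontier edges, we can regard $S(H)$ as a subsurface of $F(x)$.

A \emph{carrying map} $\B'\to\B$ is a piecewise linear embedding $N(\B')\to N(\B)$ that takes fibers into fibers and for which $N(\bdy\B')$ is the preimage of $N(\bdy\B)$. It has a matrix $A$ of nonnegative integers with $F(Ay)=F(y)$. The entry $A(\tau,s)$ counts the fibers over the sector $s$ of $\B'$ that lie in a chosen generic fiber over $\tau$. Branched surfaces and carrying maps are described by finite combinatorial data, so they can be enumerated.

Suppose $R\subset N(\B)$ is a compact surface, transverse to the fibers, that meets $\bdy N(\B)$ only where $\bdy R$ runs along $N(\bdy\B)$. Call the rest of $\bdy R$ its frontier, and put the frontier in general position. Deleting a thin open $I$--bundle about $R$ gives the neighborhood of a branched surface, with a carrying map to $\B$. This is \emph{splitting along $R$}. The result carries every surface that is carried by $\B$ and misses $R$.

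A \emph{band} of $\bdy F(x)$ is a maximal family of consecutive curves that are parallel along the fibers of $N(\bdy\B)$. Its length is the number of edges in one of its curves.

\begin{lem}\label{isolate}
The number of bands of $\bdy F(x)$ is bounded in terms of $\B$. Given $n$, one can list finitely many carrying maps $\B'\to\B$ with the following property. For any $x\in W(\B)$ and any collection of bands of $\bdy F(x)$ of length at most $n$, some $\B'$ in the list carries $F(x)$ in such a way that each of these bands consists of the curves over one circle component of $\bdy\B'$.
\end{lem}

\begin{proof}
An outermost curve of a band is somewhere the first or last strand over an edge of $\bdy\B$, since otherwise its neighbor would follow it all the way around. This bounds the number of bands. Now flank each chosen band by two parallel curves. Extend these a short way into $N(\B)$ as annuli missing $F(x)$, and split along the annuli. The flanking curves are bounded in number and length, so they have finitely many possible positions in $N(\bdy\B)$, and these can be listed.
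\end{proof}

\subsection{Stacks and pairings}
Orient the fiber over each triangle. Given a weight $x$, the \emph{stack} over $\tau$ is a copy of the interval $[0,x_\tau]$. For an integer weight, we identify the sheets over $\tau$ with the unit subintervals of the stack.

If $\tau$ and $\sigma$ lie on opposite sides of an edge, then crossing the edge gives an isometry $z\mapsto\pm z+c(x)$ from a subinterval of one stack onto a subinterval of the other. We call it a \emph{pairing}, and call its domain and range its \emph{bases}. One base is a whole stack, and the other is an initial or terminal part of a stack. The number $c(x)$ and the ends of the bases are integer linear forms in $x$. The inverse of a pairing is a pairing, and two sheets are adjacent exactly when a pairing takes one to the other.

A \emph{gallery} is a finite sequence of successive crossings. It gives a map $z\mapsto\pm z+q(x)$, defined on a possibly empty interval, where $q$ is an integer linear form. A \emph{loop} is a gallery that returns to its first triangle and has sign $+$. The form $q$ is then its \emph{shift}.

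\subsection{Arithmetic}\label{arith}
A subset of $\Z^n$ is \emph{definable} if it is given by a first-order formula in $(\Z,+,<)$. By Presburger's theorem \cite{Pres}, one can decide from the formula whether the set is finite, and list it if it is. We need three more classical facts.
\begin{itemize}
\item (Dickson's lemma) Every infinite sequence in $\Z_{\ge0}^n$ has an infinite subsequence that is nondecreasing in each coordinate.
\item (Fine and Wilf \cite{FW}) Let $a,b$ be positive integers. In an interval of at least $a+b$ consecutive integers, any two that are congruent modulo $\gcd(a,b)$ are joined, within the interval, by steps $\pm a$ and $\pm b$.
\item (Hedlund \cite{Hed}) If $u\in\R^2$ has rationally independent coordinates, then its orbit under any subgroup of finite index in $SL_2(\Z)$ is dense in $\R^2$.
\end{itemize}

\section{Exclusion rules}\label{s:rules}

Fix integers $g\ge0$ and $K\ge1$. For nonnegative integers, write $a\approx b$ if $\min(a,K)=\min(b,K)$. This relation respects sums and products. We apply $\approx$ and $\le$ to vectors and matrices entry by entry.

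Call $x\in W(\B)$ a \emph{solution} if $F(x)$ is nonempty, connected, orientable and of genus $g$. For a component $c$ of $\bdy\B$, let $\beta_c(x)$ be the number of curves of $\bdy F(x)$ over $c$. Write
\[
x'\preceq x\quad\text{if}\quad x'\le x,\quad x'\approx x,\quad\text{and}\quad \beta_c(x')\approx\beta_c(x)\text{ for all }c .
\]
A solution $x$ is \emph{minimal} if no other solution $x'$ has $x'\preceq x$. Every solution lies above a minimal one.

In this section we describe three families of definable subsets of $W(\B)$ that contain no minimal solution. Each family can be enumerated.

\subsection{Local obstructions}
For $r\ge1$, the set of \emph{type I} consists of those $x$ for which one of the following holds:
\begin{itemize}
\item $F(x)$ is disconnected and has a component with at most $r$ sheets;
\item for some connected set $H$ of at most $r$ sheets, $S(H)$ is nonorientable or has genus greater than $g$.
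\end{itemize}
This set is definable, because adjacency of sheets is a linear condition. It contains no solution.

\subsection{Repeated branched surfaces}
Take two carrying maps $\B^*\to\B$, with matrices $A$ and $A'$, that induce the same map from the components of $\bdy\B^*$ to those of $\bdy\B$. The associated set of \emph{type II} is
\[
\{Ay:\ y\in W(\B^*),\ A'y\le Ay,\ A'y\ne Ay,\ A'y\approx Ay\}.
\]
It is definable. The surfaces $F(Ay)$ and $F(A'y)$ are both homeomorphic to $F(y)$, and they have the same numbers $\beta_c$. So the set contains no minimal solution.

\subsection{Periodic stacks}
A \emph{configuration} $\xi$ is a weight together with a list of disjoint closed subintervals of its stacks, called \emph{windows}. We regard $\xi$ as a vector whose coordinates are the weights and the ends of the windows. The \emph{marks} of $\xi$ are the ends of the stacks, bases and windows, and the images of the ends of windows under the pairings defined at them. The position of a mark is an integer linear form in $\xi$.

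Consider two integer configurations $\xi$ and $\xi'$, with weights $x$ and $x'$. Suppose they have the same marks, as linear forms, and that the marks in each stack are listed in an order that is nondecreasing for both. The intervals between consecutive marks are the \emph{segments}. We say that $\xi$ and $\xi'$ are \emph{$r$--related} if they have at most $r$ windows and there are $p,p'\in\Z^2$, with nonzero entries, such that the following hold. Here $D=\abs{p_1}+\abs{p_2}+\abs{p_1'}+\abs{p_2'}$.
\begin{enumerate}
\item[(R1)] We have $p'=Up$ and $\xi-\xi'=p_1v_1+p_2v_2$, where $U\in SL_2(\Z)$, the vectors $v_1,v_2$ are integral, and all entries of $U,v_1,v_2$ have absolute value at most $r$.
\item[(R2)] Every window has length at least $D$. Two sheets in a window of $\xi$ at distance $\abs{p_1}$ or $\abs{p_2}$ are joined by a loop of length at most $r$. The same holds for $\xi'$ and $p'$.
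\item[(R3)] Each segment either has the same length in $\xi$ and $\xi'$, or lies in a window and has length at least $D$ in both.
\item[(R4)] We have $x_\tau=x'_\tau$ whenever $\tau$ has an edge in $\bdy\B$.
\end{enumerate}
For fixed $r$ this is a definable relation, since there are finitely many choices of $U$, $v_1$, $v_2$ and of the loops.

\begin{lem}\label{related}
If $\xi$ and $\xi'$ are $r$--related and $F(x)$ is connected and orientable, then so is $F(x')$. Moreover $\bdy F(x')=\bdy F(x)$.
\end{lem}

\begin{proof}
The last assertion follows from (R4). Let $d=\gcd(p_1,p_2)=\gcd(p_1',p_2')$. By (R1), corresponding marks of $\xi$ and $\xi'$ are congruent modulo $d$.

Form a graph $Q(\xi)$ from the dual graph of $F(x)$ by identifying sheets that lie in the same window and have congruent positions modulo $d$. Ignore multiplicities of edges. By (R2) and the theorem of Fine and Wilf, $Q(\xi)$ has as many components as $F(x)$. The same holds for $Q(\xi')$ and $F(x')$.

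The vertices of the two graphs correspond. Each window gives $d$ residues, and the sheets outside the windows correspond by (R3). To compare edges, cut the domain of a pairing at the ends of windows and at the preimages of ends of windows. Each piece runs between two marks, and lies either in a window or outside all windows. The same is true of its image. If the piece has the same length in $\xi$ and $\xi'$, it gives the same edges in both graphs. If not, then by (R3) the piece and its image lie in windows and have length at least $d$ in both configurations. The piece then joins every residue $i$ of one window to the residue $\pm i+c$ of the other, with the same sign and the same $c$ modulo $d$ in both cases. Hence $Q(\xi)=Q(\xi')$.

So $F(x)$ and $F(x')$ have equally many components. Since loops have sign $+$, the configurations $2\xi$ and $2\xi'$ are $r$--related by $2p$ and $2p'$. Thus $F(2x)$ and $F(2x')$ also have equally many components, which proves orientability.
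\end{proof}

For $r\ge1$, the set of \emph{type III} consists of those $x$ that occur in an $r$--related pair for which one of the following holds:
\begin{itemize}
\item $\chi(x')>\chi(x)+2g$;
\item $\chi(x')=\chi(x)$, $x'\le x$, $x'\ne x$ and $x'\approx x$.
\end{itemize}
Suppose such an $x$ is a solution. By Lemma~\ref{related}, the first alternative would give $F(x')$ negative genus, and the second makes $x'$ a solution with $x'\preceq x$. So the set contains no minimal solution.

\subsection{Capping}
A \emph{capping} $\widehat\B$ of $\B$ is obtained from one of the branched surfaces $\B'$ of Lemma~\ref{isolate}, for some $n$, by attaching disks to some circle components of $\bdy\B'$. This plays the part of the triangulated Dehn fillings of \cite{JRS}. Removing the disks from a carried surface gives a linear map $A\colon W(\widehat\B)\to W(\B)$, and $Ay$ is a solution exactly when $y$ is.

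Each coordinate of $Ay$, and each $\beta_c(Ay)$, is a fixed sum of coordinates of $y$ and numbers $\beta_{c'}(y)$. Also $Ay\ne0$ if $y\ne0$. Hence $A$ preserves the strict order associated with $\preceq$. It follows that if $E\subset W(\widehat\B)$ contains no minimal solution, then neither does $A(E)$.

We define the \emph{excluded sets} of $\B$ to be the sets $A(E)$, where $\widehat\B$ is a capping of $\B$ and $E\subset W(\widehat\B)$ has type I, II or III. We have shown the following.

\begin{prop}\label{excluded}
The excluded sets are definable, formulas for them can be enumerated, and none of them contains a minimal solution.
\end{prop}

\section{Finding connected surfaces of given genus}\label{s:connected}

Call a sequence $x_k\in W(\B)$ \emph{escaping} if $\abs{x_k}\to\infty$ and each excluded set contains only finitely many of its terms. We shall show that there is no such sequence. Until the end of the proof of Proposition~\ref{noescape}, we suppose that $x_k$ is one. The terms $x_k$ are not assumed to be solutions.

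\subsection{Limit surfaces}
Pass to a subsequence in which the number of bands of $\bdy F(x_k)$ is constant, and the length of each band is either bounded or tends to infinity. Use Lemma~\ref{isolate} to cap off the bands of bounded length. After passing to a further subsequence and replacing $\B$ by a capping, we have:
\begin{itemize}
\item each set of type I, II or III contains only finitely many $x_k$;
\item for each $n$, only finitely many $F(x_k)$ have a boundary curve of length at most $n$.
\end{itemize}
We may also suppose that $x_k/\abs{x_k}$ converges to a real weight $\lambda$. By a diagonal argument, we may suppose that each integer linear form is either eventually zero or eventually nonzero on $x_k$.

Let $\Lambda\subset\R$ be the group generated by the coordinates of $\lambda$. A point $z$ in a stack of $\lambda$ is \emph{generic} if $2z\notin\Lambda$. Pairings take generic points to generic points. A generic point is not an end or the midpoint of a base, and it is not fixed by a gallery of sign $-$. Let $O$ be the graph whose vertices are the generic points and whose edges are given by the pairings.

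Let $z$ be generic, and let $s_k$ be a sheet of $F(x_k)$ containing the point $\abs{x_k}z$ of the corresponding stack. If a gallery is defined at $z$, it is defined on $s_k$ for all large $k$. Otherwise it is defined on $s_k$ for no large $k$. For large $k$, two galleries defined at $z$ take $s_k$ to the same sheet exactly when they have the same last triangle, the same sign, and linear forms that agree on $x_k$. Hence the ball of any given radius about $s_k$ in $F(x_k)$ is eventually independent of $k$. These balls exhaust a connected triangulated surface $L(z)$. Its dual graph $G(z)$ covers the component of $O$ containing $z$.

\begin{lem}\label{leaf}
The graph $G(z)$ is infinite and has at most polynomial growth. The surface $L(z)$ has no compact boundary component. If $H$ is a finite connected set of sheets of $L(z)$, then $S(H)$ is orientable and has genus at most $g$.
\end{lem}

\begin{proof}
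A sheet within distance $n$ of the first is determined by a triangle, a sign and a linear form with coefficients $O(n)$. This gives the bound on growth. The surfaces $F(x_k)$ eventually have no boundary curve of a given length, so $\bdy L(z)$ contains no circle. The other assertions hold because the sequence leaves every set of type I.
\end{proof}

Let $J$ be a nonempty open interval in a stack of $\lambda$. Restrict each pairing to the interior of its domain. The \emph{saturation} of $J$ is the union of the images of $J$ under all galleries, each applied where it is defined. The next lemma is a form of Imanishi's theorem; compare \cite{GLP}.

\begin{lem}\label{saturation}
The saturation $Z$ of $J$ is the union of the images of $J$ under finitely many galleries. In particular it is a finite union of open intervals.
\end{lem}

\begin{proof}
Let $P_0$ be the set of ends of stacks and bases. Call a component of $Z\setminus P_0$ special if it meets $J$ or has an end in $P_0$. There are finitely many special components; let $\delta$ be their least length. A nonspecial component $C'$ is a whole component of $Z$. So if a pairing takes one point of a component $C$ into $C'$, it takes all of $C$ into $C'$. Following a gallery from $J$ to a generic point of $C'$, we see that $C'$ has length at least $\delta$. Hence $Z$ has finitely many components.

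Consider the one-sided germ of $Z$ at an end of a component. By compactness, it suffices to show that some gallery takes this germ into $J$. All germs in its orbit lie in $Z$. If one of them is based at a point of $Z$, we are done. Otherwise they are all based at ends of components, so the orbit is finite. For small $s>0$, the points at distance $s$ along these germs then form a complete orbit. This orbit lies in $Z$, so it meets $J$. Thus one of the germs contains points of $J$ arbitrarily near its base point, and therefore lies in $J$.
\end{proof}

\subsection{Large subsurfaces with short frontier}

\begin{lem}\label{neck}
For no generic $z$ and no $\ell$ does $L(z)$ contain arbitrarily large finite connected sets of sheets with at most $\ell$ frontier edges.
\end{lem}

\begin{proof}
Suppose $H_j$ are such sets, with $\abs{H_j}\to\infty$. By Lemma~\ref{leaf}, $S(H_j)$ is orientable, has genus at most $g$, and has a frontier edge in each boundary component. So it has bounded topological type, and its frontier is nonempty.

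For large $k$, regard $S(H_j)$ as a subsurface of $F(x_k)$, and push it off $F(x_k)$ to one side. For fixed $j$, the result has finitely many possible positions in $N(\B)$, up to isotopy along the fibers. So there is one such surface $R_j$ that misses $F(x_k)$ for infinitely many $k$. We may arrange that the frontier of $R_j$ projects to a bounded number of straight segments in triangles of $\B$, in general position and near the $1$--skeleton. Here and below, bounds are independent of $j$. Let $\B_j$ be obtained by splitting $\B$ along $R_j$.

We claim that the $\B_j$, with their fibered neighborhoods, fall into finitely many homeomorphism classes. The branch curves of $\B_j$ are those of $\B$ together with the frontier of $R_j$. Each double point of the branch locus lies over its own crossing of the projections of these curves to $\B$. So the branch locus is a graph of bounded size. The same is true of $\bdy\B_j$, because $R_j$ meets $N(\bdy\B)$ in at most $\ell$ arcs. Every sector of $\B_j$ abuts the branch locus or is a component of $\B$, so the number of sectors is bounded. Splitting changes the Euler characteristic by that of $R_j$ relative to its frontier, so $\chi(\B_j)$ is bounded. Hence the sum of the Euler characteristics of the sectors is bounded, and each sector has bounded topological type. There are finitely many ways to assemble such pieces, which proves the claim.

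After passing to a subsequence in $j$, we may therefore regard the splittings as carrying maps $\B^*\to\B$ from one branched surface $\B^*$, all inducing the same map on boundary components. Let $A_j$ be their matrices, computed with the fibers over the barycenters of the triangles. By Dickson's lemma and further passage to a subsequence, we may assume that:
\begin{itemize}
\item $A_1\le A_j$ and $A_1\approx A_j$ for all $j$;
\item there is a set $\Sigma$ of sectors of $\B^*$ such that, for each $j$, infinitely many $F(x_k)$ miss $R_j$ as above and give a weight $y$ on $\B^*$ with support $\Sigma$.
\end{itemize}

Let $\B$ have $n$ triangles. Some triangle $\tau$ has at least $\abs{H_j}/n$ sheets of $H_j$ over it. The surface $R_j$ cuts the fiber over the barycenter of $\tau$ into pieces. Each sheet of $H_j$ is next to its own push-off, so a piece meets at most two sheets of $H_j$. A piece that meets one of them lies over a sector in $\Sigma$. Therefore
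\[
\sum_\tau\sum_{s\in\Sigma}A_j(\tau,s)\ \ge\ \frac{\abs{H_j}}{2n}.
\]
Fix $j$ so large that this exceeds the corresponding sum for $A_1$. For each $y$ with support $\Sigma$ we then have $A_1y\le A_jy$, $A_1y\ne A_jy$ and $A_1y\approx A_jy$. So infinitely many $x_k$ lie in one set of type II, a contradiction.
\end{proof}

\begin{lem}\label{tree}
For no generic $z$ does $G(z)$ have a subgraph $G'$, containing all the vertices, with both of the following properties.
\begin{enumerate}
\item[(i)] The ends of the edges of $G(z)$ are at uniformly bounded distance in $G'$.
\item[(ii)] If a finite set of vertices spans a connected subgraph of $G'$, and $f$ edges of $G'$ leave the set, then that subgraph has first Betti number at most $2g+f$.
\end{enumerate}
\end{lem}

\begin{proof}
Such a $G'$ is connected and infinite, has valence at most three, and grows at most polynomially. So it has large balls $H$ for which $f/\abs H$ is arbitrarily small. Take a spanning tree $T$ of such a ball. Color the vertices of $H$ that meet an edge of $G'$ not in $T$. By (ii), their number $m$ satisfies $1\le m\le f+2(2g+f)$. Color also the trivalent vertices of the subtree that they span. At most $2m$ vertices are now colored.

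Deleting the colored vertices leaves at most $6m$ subtrees. Each is adjacent in $T$ to at most two colored vertices, so at most two edges of $G'$ leave it. By (i), a bounded number of edges of $G(z)$ leave it. The largest of the subtrees has at least $(\abs H-2m)/6m$ vertices, and this number is arbitrarily large. That contradicts Lemma~\ref{neck}.
\end{proof}

We apply this twice. The first application deals with long boundary curves.

\begin{lem}\label{noboundary}
We have $\lambda_\tau=0$ for every triangle $\tau$ with an edge in $\bdy\B$.
\end{lem}

\begin{proof}
Otherwise let $J$ be the interior of the stack over $\tau$, choose a generic $z\in J$, and put $L=L(z)$. By Lemma~\ref{saturation}, every vertex of $L$ is within a bounded distance of $\bdy L$. For each interior vertex, choose an edge to a vertex nearer to $\bdy L$. The chosen edges form disjoint trees of bounded size, each meeting $\bdy L$ in one vertex. Slit $L$ open along these trees. The resulting surface $L'$ has all its vertices on its boundary, and it has no compact boundary component.

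Let $G'\subset G(z)$ be the dual graph of $L'$. The two sides of a slit edge are joined in $G'$ by going around the part of its tree that lies beyond the edge. This gives (i) of Lemma~\ref{tree}. For (ii), glue the sheets of a finite connected set along the edges they share in $L'$. The resulting surface has no interior vertex, so it retracts to its dual graph. It is orientable and has genus at most $g$, by Lemma~\ref{leaf}. Each of its boundary components contains one of the $f$ frontier edges. So its first Betti number is at most $2g+f$. This contradicts Lemma~\ref{tree}.
\end{proof}

The second application follows the idea of Gaboriau's theorem on independent generators \cite{Gab}: one trims the bases from their ends until no cycle remains.

\begin{lem}\label{shifts}
There is a nonempty open interval $J$ in a stack of $\lambda$ for which one of the following holds.
\begin{enumerate}
\item[(a)] Some loop defined on $J$ has a shift $q$ with $q(\lambda)=0$ and $q(x_k)\ne0$ for large $k$.
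\item[(b)] There are loops defined on $J$ for which $q(\lambda)$ is nonzero and arbitrarily small.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose not. Since (a) fails, each $G(z)$ is a component of $O$. We shall find a forest $T\subset O$ in which the ends of the edges of $O$ are at bounded distance. This contradicts Lemma~\ref{tree}.

An edge of $O$ is given by a pairing, taken up to inversion, and a generic point of its domain. The \emph{depth} of the edge is the distance from this point to the nearer end of the domain. Its \emph{label} is the pairing together with that end. An edge is determined by its depth and label. Order the finitely many labels, and then order the edges first by depth and next by label. Call an edge \emph{redundant} if its ends are joined by a path of larger edges. Let $T$ consist of the edges that are not redundant. The least edge of a cycle is redundant, so $T$ is a forest.

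For $\epsilon>0$, let $O_\epsilon$ be the subgraph of edges of depth greater than $\epsilon$. Its components have bounded size. Indeed, a large component contains two distinct points that are very close in one stack and are joined in $O_\epsilon$ by a gallery of sign $+$. This gallery is a loop with small nonzero shift, and it is defined on an interval of length $2\epsilon$. If the components were unbounded, infinitely many of these intervals would contain a common $J$, and (b) would hold. By descending induction on the order, $T$ contains a spanning tree of each component of $O_\epsilon$. So the ends of an edge of depth greater than $\epsilon$ are at distance in $T$ bounded in terms of $\epsilon$.

It remains to treat redundant edges of small depth. For each label $i$ that occurs on a redundant edge, fix such an edge $e_i$, of depth $t_i$, and a path $w_i$ of larger edges joining its ends. Take $\epsilon\le t_i/2$ for all $i$. Let $e$ have label $i$ and depth $t\le\epsilon$. Slide the closed path formed by $e_i$ and $w_i$ along the stacks, through the distance $s=t_i-t$, so that $e_i$ becomes $e$. Its edges have depth at least $t_i>s$, so they stay in their bases. The path stays closed, because a gallery that fixes a generic point is the identity on its domain.

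Consider an edge of $w_i$ at distances $a<a'$ from the ends of its base, so that $a\ge t_i$. If it slides toward the nearer end, it keeps its label, and its new depth is $t+(a-t_i)$. When $a=t_i$, that label is larger than $i$. If it slides the other way, its new depth is $\min(a+s,a'-s)$, which is at least $t+\min(t_i,a'-t_i)$. The paths $w_i$ have finitely many edges in all. Hence there is a $\delta>0$, independent of $e$, such that every edge of the new path either has depth $t$ and a larger label than $e$, or has depth at least $t+\delta$.

Replace $e$ by this path, and repeat the process on any redundant edges of depth at most $\epsilon$ that appear. After a bounded number of rounds we have a path of bounded length whose edges lie in $T$ or in $O_\epsilon$. So the ends of $e$ are at bounded distance in $T$.
\end{proof}

\subsection{The periodic case}

\begin{prop}\label{noescape}
There is no escaping sequence.
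\end{prop}

\begin{proof}
Take $J$ from Lemma~\ref{shifts}. Let $Z$ be its saturation, with components $(a_i,b_i)$. We shall change $x_k$ in the direction of the part of $\lambda$ that lies in $Z$, and so place infinitely many $x_k$ in one set of type III.

\smallskip\noindent\emph{The direction.}
For a point $z$ in a stack of $\lambda$, let $m(z)$ be the length of $Z\cap[0,z]$. Let $\nu_\tau$ be the length of the part of $Z$ in the stack over $\tau$. Since $Z$ is invariant under the pairings, $\nu$ is a nonzero weight. Moreover, $m$ takes the bases and pairings of $\lambda$ to those of $\nu$. On $J$ the map $m$ is a translation. So if a loop is defined on $J$ and $\abs{q(\lambda)}$ is less than the length of $J$, then
\begin{equation}\label{sameshift}
q(\nu)=q(\lambda).
\end{equation}
By Lemma~\ref{noboundary}, $\nu$ vanishes on the triangles with an edge in $\bdy\B$.

\smallskip\noindent\emph{The windows.}
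Let $P$ consist of the ends of stacks and bases of $\lambda$, the points $a_i$ and $b_i$, and the images of the $a_i$ and $b_i$ under the pairings. Choose $\delta>0$ so that distinct points of $P$ in one stack are more than $4\delta$ apart. Let $\xi$ be the configuration with weight $\lambda$ and windows $[a_i+\delta,b_i-\delta]$. No end of a window is an end of a base, so all nearby configurations have the same marks. Choose integer configurations $\xi_k$, with weights $x_k$, such that $\xi_k/\abs{x_k}\to\xi$. After passing to a subsequence, we can list the marks in an order that is nondecreasing for all $\xi_k$, and hence for $\xi$.

Let $\zeta$ be the vector obtained from $\xi$ by replacing $\lambda$, $a_i+\delta$ and $b_i-\delta$ with $\nu$, $m(a_i)$ and $m(b_i)$. Each mark of $\xi$ is within $\delta$ of a unique point $y\in P$, and its linear form has the value $m(y)$ at $\zeta$. The length of a segment is therefore a linear form whose value at $\zeta$ is $m(y')-m(y)\ge0$, where $y\le y'$ are the points of $P$ near its ends.

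Call the segment \emph{long} if this value is positive. There is a long segment, as $\nu\ne0$. For a long segment, $(y,y')$ meets $Z$. It contains no $a_i$ or $b_i$, since that would put an end of a window inside the segment. So $(y,y')\subset Z$. Thus a long segment of $\xi$ lies in a window and has length greater than $2\delta$.

Let $V$ be the smallest rational subspace containing $\zeta$. Every rational linear equation satisfied by $\zeta$ holds on $V$. Hence subtracting a vector of $V$ from a configuration preserves the branch equations, the weights of the triangles with an edge in $\bdy\B$, and the lengths of all segments that are not long. If $\chi(\nu)=0$, it preserves $\chi$ as well.

\smallskip\noindent\emph{The periods.}
The windows of $\xi$ are compact subsets of $Z$. By Lemma~\ref{saturation} and Lebesgue's covering lemma, there are finitely many galleries $w$, a compact interval $J_0\subset J$, and a number $\eta>0$ with the following property. In any configuration near $\xi$, two points of a window at distance less than $\eta$ are both taken into $J_0$ by one of the $w$. Take $\eta$ less than $\delta$ and less than the length of $J$.

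Let $\gamma$ be a loop defined on $J$, with shift $q$ satisfying $\abs{q(\lambda)}<\eta/8$. Consider a configuration, with weight $x$, that is close enough to $\xi$ for $\gamma$ to be defined on $J_0$ and for $\abs{q(x)}<\eta/4$ to hold. Two points of a window at distance $\abs{q(x)}$ are then joined by one of the loops $w^{-1}\gamma^{\pm1}w$. This will give (R2).

\smallskip\noindent\emph{The new configurations.}
Put $\epsilon=1$ if $\chi(\nu)\le0$, and $\epsilon=-1$ otherwise.

Suppose (a) of Lemma~\ref{shifts} holds. By \eqref{sameshift}, $q$ vanishes on $V$. Choose an integer vector $v\in V$ whose direction is so near that of $\epsilon\zeta$ that the length of every long segment has sign $\epsilon$ at $v$. If $\chi(\nu)\neq0$, we may also arrange that $\chi(v)<-2g$. Put
\[
\xi_k'=\xi_k-\abs{q(x_k)}\,v,\qquad p=p'=\bigl(\abs{q(x_k)},\abs{q(x_k)}\bigr).
\]
Then (R1) holds with $U=I$. The weight $x'_k$ of $\xi'_k$ has $q(x_k')=q(x_k)$, and $\xi'_k/\abs{x_k}\to\xi$.

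Suppose instead that (b) holds. The small values $q(\lambda)$ lie in the finitely generated group $\Lambda$ and accumulate at $0$, so they are not all rational multiples of one number. Choose two loops whose shifts $q=(q_1,q_2)$ give a vector $u=q(\lambda)$ with rationally independent coordinates, each of absolute value less than $\eta/8$. By \eqref{sameshift}, $q(\zeta)=u$. So the rational map $q\colon V\to\R^2$ is onto. Let $\sigma$ be a rational right inverse, and choose $n\ge 1$ so that $n\sigma$ is integral.

Fix a small real number $t$ of sign $\epsilon$. By Hedlund's theorem there is a $U\in SL_2(\Z)$, congruent to $I$ modulo $n$, with $Uu$ as near as we wish to $(1-t)u$. The vector $t(\zeta-\sigma u)$ lies in the rational subspace $V\cap\ker q$. Since $\Z u_1+\Z u_2$ is dense in $\R$, this vector can be approximated by $u_1\kappa_1+u_2\kappa_2$, with integer vectors $\kappa_i\in V\cap\ker q$. Let $v_i$ be the sum of $\kappa_i$ and the $i$th column of $\sigma(I-U)$. Then $v_1,v_2\in V$ are integral, and $u_1v_1+u_2v_2$ is as near as we wish to $t\zeta$. Put
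\[
p=q(x_k),\qquad \xi'_k=\xi_k-p_1v_1-p_2v_2,\qquad p'=q(x_k').
\]
Then $p'=p-(I-U)p=Up$, so (R1) holds. The vectors $\xi_k'/\abs{x_k}$ converge to a point near $\xi-t\zeta$, and the entries of $p$ and $p'$ are nonzero for large $k$.

\smallskip\noindent\emph{Conclusion.}
In both cases, for large $k$, the vectors $\xi_k/\abs{x_k}$ and $\xi'_k/\abs{x_k}$ are as near to $\xi$ as required above. The windows and long segments have length at least $\delta\abs{x_k}\ge D$ in both, and the other segments have not changed length. So $\xi'_k$ is a configuration with its marks in the same order, and (R1)--(R4) hold for an $r$ independent of $k$.

If $\chi(\nu)\ne0$, the choice of $\epsilon$ gives $\chi(x'_k)>\chi(x_k)+2g$ for large $k$. If $\chi(\nu)=0$, then $\chi(x_k')=\chi(x_k)$, and every long segment has become shorter. Thus $x'_k\le x_k$ and $x_k'\ne x_k$. A coordinate that has changed is still at least $\delta\abs{x_k}$, so $x'_k\approx x_k$ for large $k$. In either event infinitely many $x_k$ lie in one set of type III, a contradiction.
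\end{proof}

\subsection{The algorithm}

\begin{thm}\label{minimal}
Given a branched surface $\B$ and integers $g\ge0$ and $K\ge1$, the minimal solutions are finite in number, and there is an algorithm that lists them.
\end{thm}

\begin{proof}
Enumerate the excluded sets $E_1,E_2,\dots$. For $k=1,2,\dots$, test whether the definable set $W(\B)\setminus(E_1\cup\dots\cup E_k)$ is finite. If it never were, we could choose $x_k$ in it with $\abs{x_k}\ge k$, and this would be an escaping sequence. So by Proposition~\ref{noescape} the test succeeds for some $k$. By Proposition~\ref{excluded}, the resulting finite set contains every minimal solution. Construct the surfaces in this set, keep the solutions, and compare them under $\preceq$.
\end{proof}

The second theorem of the Introduction follows on applying this, with $K=1$, to the branched surfaces that carry the normal surfaces. Indeed, if $x'\preceq x$, then $x-x'$ is a weight and $x'$ has the same support as $x$.

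\section{Finding essential surfaces with boundary conditions}\label{s:essential}

We begin with the case to which Theorem~\ref{summand} applies.

\begin{prop}\label{irreducible}
Given an irreducible, $\bdy$--irreducible $M$, an integer $g\ge0$ and a boundary condition, one can construct an essential surface of genus $g$ satisfying the condition, or determine that there is none.
\end{prop}

\begin{proof}
Let $\T$ be the triangulation. Choose $K\ge2$ greater than the number of curves in $\Gamma$, and so large that membership of an integer $a$ in each $n_B$ depends only on $\min(a,K)$. Let $n_0$ bound the number of times that a curve of $\Gamma$ meets $\T^{(1)}$. By Lemma~\ref{isolate}, we can construct finitely many branched surfaces $\B'\subset M$, all carrying only normal surfaces, with the following property. Every normal surface is carried by some $\B'$ in such a way that its boundary curves meeting $\T^{(1)}$ at most $n_0$ times lie over circle components of $\bdy\B'$.

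Use Theorem~\ref{minimal} to list the minimal solutions of each $\B'$. Test each one for being essential and for satisfying the boundary condition. We must show that one of them passes if $M$ contains a surface $F$ of the required kind.

Put $F$ in the position given by Theorem~\ref{summand}. Each curve of $\bdy F$ is then shortest in its own isotopy class. For shortest representatives of the separate curves can be made disjoint without lengthening them, by removing innermost bigons, and $\bdy F$ is no longer than their union. In particular, the curves of $\bdy F$ isotopic to curves of $\Gamma$ meet $\T^{(1)}$ at most $n_0$ times each. So $F=F(x)$ for a solution $x$ of some $\B'$, with all these curves lying over circle components of $\bdy\B'$.

Let $x'\preceq x$ be a minimal solution. The numbers of boundary curves of $F(x')$ and $F$ over each component of $\bdy\B'$ are equal or are both at least $K$. All curves over a circle component are isotopic. Hence $F(x')$ has nonempty boundary and satisfies the boundary condition. It is not a disk, since $F$ is not a disk and $K\ge2$. Finally $F=F(x')+F(x-x')$, so $F(x')$ is essential by Theorem~\ref{summand}.
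\end{proof}

The general case follows by standard cutting and pasting. When we cut a manifold along spheres, we cap the new boundary spheres with balls.

\begin{lem}\label{cut}
Let $\mathcal D$ be a system of disjoint spheres and properly embedded disks in $M$. Let $F$ be a connected, orientable, properly embedded surface that has boundary and is not a disk.
\begin{enumerate}
\item If $F$ misses $\mathcal D$, then it is essential in $M$ if and only if it is essential in $M$ cut along $\mathcal D$.
\item If $F$ is essential, there is a homeomorphic essential surface that misses $\mathcal D$. It has as many boundary curves as $F$ on each component of $\bdy M$, and these include the curves of $\bdy F$ that miss $\mathcal D$.
\item If $F$ is essential and $\bdy M$ is compressible, then some essential disk misses $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A compressing or $\bdy$--compressing disk for $F$ in $M$ can be surgered off $\mathcal D$ without changing its intersection with $F$. One in the cut manifold can be pushed off the capping balls and the copies of the disks.

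(2) An innermost circle or outermost arc of $F\cap\mathcal D$ cuts off a disk $E'\subset\mathcal D$ whose interior misses $F$. As $F$ is essential, it also cuts off a disk $E\subset F$. Replace $E$ by $E'$. A compressing or $\bdy$--compressing disk for the new surface can be moved off $E'$ and then surgered off $E$, which would give one for $F$. So the new surface is essential. After a small isotopy it meets $\mathcal D$ in fewer components. Repeat the process.

(3) Choose an essential disk that meets $F$ in the fewest components. If it meets $F$ at all, then as in (2) some component of the intersection cuts off a disk from $F$. Surger the essential disk along an innermost or outermost such disk in $F$. This gives an essential disk that meets $F$ less.
\end{proof}

\begin{thm}\label{main}
There is an algorithm that, given a compact orientable $3$--manifold $M$, an integer $g\ge0$ and a boundary condition, either constructs an essential surface of genus $g$ in $M$ satisfying the condition, or reports that none exists.
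\end{thm}

\begin{proof}
Every boundary curve of an essential surface is essential in $\bdy M$. So we may cap off each sphere $B\subset\bdy M$, after checking that $0\in n_B$. Next cut along spheres into irreducible pieces. By Lemma~\ref{cut}, and the usual innermost circle argument in the case of a disk, it is enough to search in each piece. We keep only pieces that contain $\Gamma$ and for which $0\in n_B$ for every $B$ outside the piece. Thus we may assume that $M$ is irreducible.

An essential disk can satisfy the condition only if $\Gamma$ is empty or is the boundary of the disk. The basic algorithms of Section~\ref{s:background} settle both cases. From now on we look for a surface that is not a disk.

Cut $M$ along essential disks that miss $\Gamma$ for as long as possible. If a curve of $\Gamma$ becomes inessential, then it bounds a disk in $M$, and there is no surface of the required kind. Otherwise we obtain a system $\mathcal D$ of disks missing $\Gamma$, which cuts $M$ into irreducible pieces in which every essential disk meets $\Gamma$.

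Suppose $F$ is a surface of the required kind. Arrange that $\Gamma\subset\bdy F$, and that all curves of $\bdy F$ isotopic to curves of $\Gamma$ lie close to $\Gamma$. By (1) and (2) of Lemma~\ref{cut}, we may assume that $F$ is an essential surface in a piece $M'$ containing $\Gamma$. By (3), $M'$ is $\bdy$--irreducible.

Each component of $\bdy M'$ comes from a component $B$ of $\bdy M$; call it strict if $B$ is strict. The requirement that the total number of curves on the components coming from $B$ lie in $n_B$ is a finite disjunction of requirements of the same kind on the separate components. So $F$ satisfies one of finitely many boundary conditions on $M'$, which we can list.

Conversely, take an essential surface in a $\bdy$--irreducible piece that satisfies one of these conditions. Isotope it so that its boundary contains $\Gamma$, its curves isotopic to curves of $\Gamma$ lie close to $\Gamma$, and it misses the copies of the disks of $\mathcal D$. By (1) of Lemma~\ref{cut} it is then essential in $M$, and it satisfies the original condition. Proposition~\ref{irreducible}, applied to the $\bdy$--irreducible pieces, completes the algorithm.
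\end{proof}

\begin{cor}
Let $M$ be a link-manifold, $B$ a component of $\bdy M$, $\gamma$ a slope on $B$, and $g\ge0$. One can decide whether an essential surface of genus $g$ meets $B$, and whether one meets $B$ in the slope $\gamma$. In particular, Conditions $B$ and $B_\gamma$ are decidable.
\end{cor}

\begin{proof}
For the first problem, take $\Gamma$ empty and $n_B=\{1,2,\dots\}$. For the second, take $\Gamma=\gamma$. Impose no other requirement.
\end{proof}

\begin{rem}
The algorithm of Theorem~\ref{minimal} halts by a compactness argument, and we obtain no estimate of its running time. Embeddedness is used throughout: it orders the sheets in each stack, so that adjacency is given by finitely many isometries. Some such input is unavoidable, since the corresponding search for singular punctured disks contains the word problem for finitely presented groups \cite[Section 6]{JRS}.
\end{rem}

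\end{document}
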